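# A short proof of entropic continuity of Lyapunov exponents for $C^r$ one-dimensional maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delplanque and Li proved a decomposition theorem for limits of ergodic measures of $C^r$ interval and circle maps with arbitrary critical sets. We give a short proof that uses only calculus and classical ergodic theory. The decomposition comes from escape of mass in a continuous skew product on a compact space, and the entropy bound comes from an explicit generator. No reparametrization lemma is needed. The proof also reaches the endpoint $\alpha=R(f)/r$ and turns the inequality for the exponent into an equality.

## 1. Introduction

Let $I$ be $[0,1]$ or $\mathbb R/\mathbb Z$. Logarithms and entropies are in base 2; the theorems do not depend on the base. Write $t^\pm=\max(\pm t,0)$. For a $C^1$ map $f:I\to I$ and an invariant probability $\mu$, put
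$$
\lambda_f(x)=\limsup_{n}\tfrac1n\log|(f^n)'(x)|,\qquad
\lambda_f(\mu)=\int\lambda_f\,d\mu=\int\log|f'|\,d\mu ,
$$
and let $R(f)=\lim_n\frac1n\log^+\|(f^n)'\|_\infty$.

**Standing hypotheses.** We fix $1<r\le\infty$. The maps $f_k,f:I\to I$ are $C^r$, $f_k\to f$ in $C^1$, and $(f_k)$ is bounded in $C^r$. (For $r=\infty$ this means bounded in every finite order, and $R(f)/r=0$.) Each $\nu_k$ is an ergodic $f_k$-invariant probability, and $\nu_k\to\mu$ weak-$*$. Thus $\mu$ is $f$-invariant.

**Theorem A** (Delplanque–Li [DL1, Theorem 1.1]). *Suppose $h_{\rm top}(f)>0$ and let $\alpha>R(f)/r$. There are $f$-invariant probabilities $\mu_0,\mu_1$ and $\beta\in[0,1]$ with $\mu=\beta\mu_1+(1-\beta)\mu_0$ and*

1. *$\lambda_f>0$ $\mu_1$-almost everywhere;*
2. *$\limsup_k h_{f_k}(\nu_k)\le\beta h_f(\mu_1)+(1-\beta)\alpha$;*
3. *$\big(\limsup_k\lambda_{f_k}(\nu_k)\big)^+\ge\beta\lambda_f(\mu_1)$.*

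In [DL1], item 3 is printed without the positive part. The two versions agree when the $\limsup$ is nonnegative. When it is negative, for example when every $\nu_k$ is the Dirac mass at an attracting fixed point of $f_k=f$, the printed version contradicts item 1. So the positive part is a necessary correction.

### Previous work

The model for Theorem A is the theorem of Buzzi, Crovisier and Sarig [BCS] on $C^\infty$ surface diffeomorphisms, which Burguet [B2] extended to finite smoothness. Li [Li] proved entropic continuity for $C^\infty$ one-dimensional maps with non-flat critical points.

To my knowledge, [DL1] contains the only previous proof of Theorem A. It cuts orbits into hyperbolic and neutral blocks, splits the entropy accordingly, adapts Burguet's Yomdin-type reparametrization lemma, counts combinatorial types, and takes five nested limits.

Later work on entropic continuity also uses reparametrizations. This includes Buzzi's simplified account of [BCS] in [Bz], the higher-dimensional extension [DL2] (which has an extra error term for finite $r$), and the theorem of Burguet, Liao and Tong [BLT] on $C^\infty$ diffeomorphisms.

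### What is new

The main contribution is the proof. It uses no reparametrizations, no block decompositions, no counting of types, and no entropy estimates for non-invariant measures. It gives the following stronger statement.

**Theorem B.** *Suppose that $h_{f_k}(\nu_k)\to h$ and $\lambda_{f_k}(\nu_k)\to\lambda$, and let $R(f)/r\le\alpha<\lambda$. There are $f$-invariant probabilities $\mu_0,\mu_1$ and $\beta\in(0,1]$ such that $\mu=\beta\mu_1+(1-\beta)\mu_0$, $\lambda_f>\alpha$ $\mu_1$-almost everywhere, and*
$$
h\le\beta h_f(\mu_1)+(1-\beta)\alpha,\qquad
\lambda=\beta\lambda_f(\mu_1)+(1-\beta)\alpha .
$$

Remark 1.2 of [DL1] notes that only an inequality for the exponent is obtained there. Theorem B also yields the $C^\infty$ statement [DL1, Proposition 1.3] and the refinement [DL1, Theorem 4.1], with $\alpha$ in place of the constant $\delta\le\alpha$ of the latter.

### The idea, and its sources

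Let $g$ be a high iterate of the map. We transmit a $g$-orbit to a receiver, and a counter $s$ records how many spare binary digits of the current point the receiver knows. At each step we send about $\frac1{r-1}\log^-|g'|$ further digits and the signs of the derivatives of $g$. This is enough to control distortion. Contraction then raises the counter, and expansion lowers it. The coarse position must be sent only when the counter runs out. So mass that escapes to $s=\infty$ as $k\to\infty$ costs nothing beyond the extra digits.

Several ingredients are borrowed.

- The splitting into hyperbolic and neutral parts is due to [BCS].
- Up to a constant factor, our function $\psi$ is the one used in [B2, DL1]. The zeros of the counter correspond to their hyperbolic times.
- The cost $\frac1{r-1}\log^-|g'|$ goes back to Downarowicz and Maass [DM], and partitions of variable scale to Mañé [M].
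- Escape of mass in Hofbauer-type towers is used in [B1, DT].
- The counter follows Lindley's queueing recursion [Ln], with Loynes' stationary solution [Lo].
- Lemma 1 is an approximate form of Thom's lemma [BCR].

### Classical facts used

We use Birkhoff's theorem, the variational principle, and the facts below; see [W, D]. Entropy is extended homogeneously to finite invariant measures. It is then additive in the measure, as is the entropy of a fixed finite partition.

**(F1) Generators.** A system and its natural extension have the same entropy. Consider an invertible probability-preserving system on a standard Borel space. If the two-sided itineraries for a countable partition of finite entropy separate the points of a set of full measure, then that partition realizes the entropy (Kolmogorov–Sinai).

**(F2) Ergodic components.** Let $\eta(x)$ be the entropy of the ergodic component of $\mu$ at $x$. The invariant measures $m\le\mu$ are the measures $\phi\mu$ with $\phi$ invariant and $0\le\phi\le1$, and $h_f(\phi\mu)=\int\phi\eta\,d\mu$ (Jacobs). Moreover $\eta\le\lambda_f^+$ almost everywhere (Ruelle's inequality [R], valid for every $C^1$ map and invariant probability).

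**(F3) A fixed partition.** Let continuous maps $T_k$ of a compact metric space converge uniformly to $T$, and let $T_k$-invariant probabilities $\rho_k$ converge to $\rho$. Then $\rho$ is $T$-invariant. If $\mathcal P$ is a finite partition with $\rho(\partial\mathcal P)=0$, then
$$\limsup_k h_{T_k}(\rho_k,\mathcal P)\le h_T(\rho,\mathcal P).$$
Indeed, the law of $(z,T_kz,\dots,T_k^{n-1}z)$ converges for each $n$. Hence so does $\frac1nH_{\rho_k}(\bigvee_{i<n}T_k^{-i}\mathcal P)$, and the entropy is the infimum of these quantities over $n$.

**Theorem B implies Theorem A, for every $\alpha\ge R(f)/r$.** Pass to a subsequence along which the entropies converge to their $\limsup$, denoted $h$, and the exponents converge to some $\lambda\in[-\infty,\infty)$. If $\lambda>\alpha$, apply Theorem B. Otherwise $h\le\lambda^+\le\alpha$ by Ruelle's inequality. In that case take $\beta=0$ and $\mu_0=\mu$, and let $\mu_1$ be any ergodic measure of positive entropy. Such a measure exists by the variational principle, and it has positive exponent by Ruelle's inequality. ∎

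Until the last paragraph of Section 4, $r$ is finite. Write $r=d+\theta$, where $d\ge1$ is an integer and $0<\theta\le1$.

## 2. Signs of derivatives control distortion

The following lemma is our only use of smoothness beyond $C^1$.

**Lemma 1.** *Let $G:[x,y]\to\mathbb R$ be $C^d$, with $G^{(d)}$ $\theta$-Hölder of constant $K$, and put $\delta=y-x$. Suppose that $G^{(j)}(x)\,G^{(j)}(y)\ge0$ for $2\le j\le d$. Then every value of $G'$ lies within $K\delta^{r-1}$ of the segment with endpoints $G'(x)$ and $G'(y)$.*

*Proof.* We show, for $j=d,d-1,\dots,1$, that $G^{(j)}$ stays within $K\delta^{r-j}$ of the segment with endpoints $G^{(j)}(x)$ and $G^{(j)}(y)$. For $j=d$ this follows from the Hölder condition.

Suppose it holds for some $j\ge2$. Replacing $G$ by $-G$ if necessary, assume that $G^{(j)}(x),G^{(j)}(y)\ge0$. Then $G^{(j)}\ge-K\delta^{r-j}$ on $[x,y]$. Integrating over $[x,z]$ and over $[z,y]$ gives
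$$
G^{(j-1)}(x)-K\delta^{r-j+1}\le G^{(j-1)}(z)\le G^{(j-1)}(y)+K\delta^{r-j+1},
$$
which implies the claim for $j-1$. ∎

## 3. The counter and the generator

For a $C^1$ map $g:I\to I$ define
$$
\ell=\log|g'|,\qquad u=\frac{\ell^-}{r-1},\qquad \psi=\ell-u=\frac{r\ell-\ell^+}{r-1}.
$$
On the compact metrizable space $X=I\times[0,\infty]$ define
$$
T(x,s)=\big(g(x),\,(s-\psi(x))^+\big),\qquad c(x,s)=(\psi(x)-s)^+ .
$$
The value $\psi(x)\in[-\infty,\infty)$ is a continuous function of $g'(x)$, and the form $\infty-\infty$ never occurs. So $T:X\to X$ and $c:X\to[0,\infty)$ are continuous, even at critical points. For the same reason, they depend continuously, in the uniform topology, on $g$ in the $C^1$ topology. Note that $c=0$ on $\{s=\infty\}$.

**Lemma 2.** *Let $\rho$ be a finite $T$-invariant measure carried by $\{s<\infty\}$, with $\psi\in L^1(\rho)$. Then $\int\psi\,d\rho=\int c\,d\rho\ge0$.*

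*Proof.* Almost everywhere, $s\circ T-s=c-\psi$ and $|s\circ T-s|\le|\psi|$. The functions $\min(s\circ T,M)-\min(s,M)$ have integral zero and are dominated by $|\psi|$. Let $M\to\infty$. ∎

Now suppose that $g$ is $C^r$. Let $K\ge1$ bound both $\|g'\|_\infty$ and the $\theta$-Hölder constant of $g^{(d)}$. Fix $\varepsilon=2^{-q-1}$, with $q\in\mathbb N$ depending only on $K$ and $r$, such that
$$K\varepsilon\le\tfrac14\qquad\text{and}\qquad K\varepsilon^{r-1}\le\tfrac14 .$$
Call a partition of $X$ *admissible* if it has the form
$$
\mathcal P=\{J\times[0,a):J\in\mathcal J\}\cup\{I\times[a,\infty]\},
$$
where $0<a<1$ and $\mathcal J$ is a finite partition of $I$ into intervals of length at most $\varepsilon$. Such a partition says nothing about $x$ when $s\ge1$.

**Proposition 3.** *Let $\nu$ be a $g$-invariant probability with $\ell\in L^1(\nu)$. Suppose that the limit of the Birkhoff averages of $\psi$ exceeds $2$ almost everywhere. Then $\nu$ has a $T$-invariant lift $\hat\nu$, carried by $\{s<\infty\}$, such that for every admissible $\mathcal P$*
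$$
h_g(\nu)\le h_T(\hat\nu,\mathcal P)+\int u\,d\nu+C_r\log\Big(2+\int|\ell|\,d\nu\Big).
$$
*The constant $C_r$ depends only on $r$.*

*Proof.* **The lift.** We work in the natural extension of $(g,\nu)$, whose points are the orbits $(x_n)_{n\in\mathbb Z}$. Forward and backward Birkhoff averages have the same limit almost everywhere. So we may restrict to the invariant set of full measure on which every $\psi(x_n)$ is finite and both averages of $\psi$ have limits greater than $2$. Put
$$
s_n=\max_{j\le n}\Big(-\sum_{i=j}^{n-1}\psi(x_i)\Big)\in[0,\infty).
$$
The maximum exists because the expression tends to $-\infty$ as $j\to-\infty$. We have $s_{n+1}=(s_n-\psi(x_n))^+$, so the law $\hat\nu$ of $(x_0,s_0)$ is a $T$-invariant lift of $\nu$.

If $j$ attains the maximum defining $s_0$, the recursion gives $s_0\ge s_j-\sum_{i=j}^{-1}\psi(x_i)=s_j+s_0$. Hence
$$s_j=0\quad\text{for some } j\le0.\tag{1}$$

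**The code.** Put $N_n=2^{q+\lfloor s_n\rfloor}$ and $L_n=\lceil u(x_n)\rceil+4$, and note that
$$\tfrac14\le N_n\,\varepsilon\,2^{-s_n}\le\tfrac12.\tag{2}$$
At time $n$ we record:

- $P_n$, the atom of $\mathcal P$ containing $(x_n,s_n)$;
- $S_n$, the signs of $g'(x_n),\dots,g^{(d)}(x_n)$, with $0$ counted as positive;
- the integers $A_n=\lfloor\ell(x_n)\rfloor$ and $B_n=\lfloor s_{n+1}\rfloor-\lfloor s_n\rfloor$;
- $D_n$, the word formed by the first $L_n$ binary digits of the fractional part of $N_nx_n$.

This is a stationary process with a countable alphabet.

**The code determines the orbit.** Let $(x_n)$ and $(y_n)$ have the same code. Let $\delta_n$ be the distance from $x_n$ to $y_n$, let $s_n$ be the counter of $(x_n)$, and take $j$ as in (1).

The symbol $P_j$ shows that both counters have integer part $0$ at time $j$. The symbols $B_n$ then show that the two orbits have the same $N_n$ for all $n\ge j$. We claim that, for all $n\ge j$,
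$$\delta_n\le\varepsilon\,2^{-s_n},\tag{3}$$
$$\tfrac14\,2^{\ell(x_n)}\delta_n\le\delta_{n+1}\le4\cdot2^{\ell(x_n)}\delta_n.\tag{4}$$

Whenever $s_n=0$, and in particular for $n=j$, (3) follows from the equality of the symbols $P_n$. It remains to show that (3) at time $n$ implies (4) at time $n$ and (3) at time $n+1$.

By (2) and (3), $N_n\delta_n\le\frac12$. Since the words $D_n$ agree, $N_n\delta_n$ is within $2^{-L_n}$ of an integer, and that integer must be $0$. Using (2) again, we get
$$
\delta_n\le 2^{-L_n}/N_n\le\tfrac14\,\varepsilon\,2^{-s_n-u(x_n)}.\tag{5}
$$
In particular,
$$K\delta_n^{r-1}\le K\varepsilon^{r-1}2^{-\ell^-(x_n)}\le\tfrac14|g'(x_n)|.$$

Since $S_n$ and $A_n$ agree for the two orbits, $g'(y_n)/g'(x_n)\in[\frac12,2]$, and Lemma 1 applies on the shortest arc joining $x_n$ to $y_n$. (On the circle, apply it to a lift of $g$.) It gives $g'/g'(x_n)\in[\frac14,4]$ on that arc. Thus $g$ is monotone on the arc. The image has length at most $K\varepsilon\le\frac14$, so this length equals $\delta_{n+1}$. This proves (4).

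By (4) and (5),
$$\delta_{n+1}\le\varepsilon\,2^{-(s_n-\psi(x_n))}.$$
If $s_{n+1}>0$, this is (3) at time $n+1$. If $s_{n+1}=0$, we already know (3). The claim follows.

Now (3), (4) and $\ell\ge\psi$ give, for all $n\ge0$,
$$
\varepsilon\ge\delta_n\ge\delta_0\,2^{\sum_{i=0}^{n-1}(\psi(x_i)-2)}.
$$
The exponent tends to $+\infty$, so $x_0=y_0$. Shifting time shows that the two orbits coincide.

**The entropy of the code.** An integer-valued random variable $Z$ satisfies
$$H(Z)\le2+2\log(1+\mathbb E|Z|).\tag{6}$$
To see this, note that the weights $w_i=\frac14(1+|i|)^{-2}$, $i\in\mathbb Z$, have sum less than $1$. So $H(Z)\le\mathbb E(-\log w_Z)$, and Jensen's inequality gives (6).

We have $|A_0|\le|\ell(x_0)|+1$, $|B_0|\le|\psi(x_0)|+1$ and $L_0\le u(x_0)+5$. Each of these is at most $\frac r{r-1}|\ell(x_0)|+5$. Also $H(S_0)\le d$. Since $D_0$ is a binary word of length $L_0$,
$$H(D_0)\le H(L_0)+\mathbb EL_0\le H(L_0)+\int u\,d\nu+5 .$$
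Thus the code has finite entropy, and (F1) gives
$$
h_g(\nu)\le h_T(\hat\nu,\mathcal P)+H(S_0)+H(A_0)+H(B_0)+H(D_0).
$$
Applying (6) to $A_0$, $B_0$ and $L_0$ finishes the proof. ∎

## 4. Proof of Theorem B

For each $M$, the functions $\max(\log|f_k'|,-M)$ converge uniformly to the continuous function $\max(\log|f'|,-M)$. Integrating and letting $M\to\infty$ gives $\lambda_f(\mu)\ge\lambda>0$. Hence $\log|f'|\in L^1(\mu)$, and Birkhoff's theorem gives
$$
\int\big|\log|(f^p)'|-p\lambda_f\big|\,d\mu=o(p)\qquad(p\to\infty).\tag{7}
$$
Put
$$
\chi=\lambda_f^+,\qquad U=\frac1{r-1}\Big(\int\chi\,d\mu-\lambda\Big),
$$
and note that $0\le\chi\le R(f)$. All error terms below refer to $p\to\infty$ and are independent of $k$.

**Step 1: the mass that does not escape.** Since $r\lambda>R(f)$, every large $p$ satisfies
$$rp\lambda-\log^+\|(f^p)'\|_\infty>2(r-1).\tag{8}$$
Fix such a $p$. Let $\ell,u,\psi,T,c$ be the objects of Section 3 for $g=f^p$, and let $\ell_k,u_k,\psi_k,T_k,c_k$ be those for $g_k=f_k^p$. Then $T_k\to T$ and $c_k\to c$ uniformly. The maps $g_k$ are bounded in $C^r$, so we may use the same $K$ and $\varepsilon$ for all $k$.

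The measure $\nu_k$ need not be ergodic for $g_k$. However, by the chain rule and ergodicity for $f_k$, the $g_k$-Birkhoff averages of $\ell_k$ converge almost everywhere to $p\lambda_{f_k}(\nu_k)$. For large $k$ this number is positive, so
$$\int|\ell_k|\,d\nu_k\le2\int\ell_k^+\,d\nu_k=O(p).\tag{9}$$
By (8) and the formula $\psi_k=(r\ell_k-\ell_k^+)/(r-1)$, Proposition 3 applies to $(g_k,\nu_k)$ for large $k$.

Along a subsequence, which may depend on $p$, the lifts $\hat\nu_k$ converge to a $T$-invariant lift $\hat\mu$ of $\mu$. Since $\psi$ is finite $\mu$-almost everywhere, the set $\{s<\infty\}$ is $T$-invariant modulo $\hat\mu$. Let $\hat m_p$ be the restriction of $\hat\mu$ to this set, and let $m_p$ be its projection to $I$. Then $m_p$ is $g$-invariant and $m_p\le\mu$.

Since $u_k=(\ell_k^+-\ell_k)/(r-1)$ and $\ell_k^+\to\ell^+$ uniformly, (7) gives
$$
\lim_k\int u_k\,d\nu_k=\frac1{r-1}\Big(\int\ell^+d\mu-p\lambda\Big)=pU+o(p).\tag{10}
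$$

**Step 2: the exponent.** Apply Lemma 2 to $\hat m_p$ and to $\hat\nu_k$. Since $c$ vanishes on $\{s=\infty\}$, we get
$$
\int\psi\,dm_p=\int c\,d\hat\mu=\lim_k\int c_k\,d\hat\nu_k=\lim_k\int\psi_k\,d\nu_k=p(\lambda-U)+o(p),
$$
where the last equality uses (10).

Next apply Lemma 2 to the part of $\hat m_p$ lying above the invariant set $E=\{\lambda_f<0\}$. Together with Birkhoff's theorem, it gives
$$0\le\int_E\psi\,dm_p\le\int_E\ell\,dm_p=p\int_E\lambda_f\,dm_p .$$
So $m_p(E)=0$. Therefore, $m_p$-almost everywhere, we have $\chi=\lambda_f$ and $\ell^-\le|\ell-p\lambda_f|$, and hence
$$|\psi-p\chi|\le\frac r{r-1}\,|\ell-p\lambda_f|.$$
By (7) and $m_p\le\mu$, we conclude that
$$\int\chi\,dm_p=\lambda-U+o(1).\tag{11}$$

**Step 3: the entropy.** Choose an admissible $\mathcal P$ with $\hat\mu(\partial\mathcal P)=0$. This only requires $a$ and the cut points of $\mathcal J$ to avoid countable sets. Proposition 3, together with (F3), (9) and (10), gives
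$$ph\le h_T(\hat\mu,\mathcal P)+pU+o(p).$$

The invariant measure $\hat\mu-\hat m_p$ is carried by a single atom of $\mathcal P$, so it contributes no entropy. Moreover, $\mathcal P$ is coarser than the join of $\{J\times[0,\infty]:J\in\mathcal J\}$ with the two-set partition into $\{s<a\}$ and $\{s\ge a\}$. Hence
$$h_T(\hat\mu,\mathcal P)=h_T(\hat m_p,\mathcal P)\le h_g(m_p)+1,$$
and so
$$h\le\tfrac1p\,h_{f^p}(m_p)+U+o(1).\tag{12}$$

**Step 4: the limit $p\to\infty$.** The measure $\frac1p\sum_{i=0}^{p-1}f^i_*m_p$ is $f$-invariant and at most $\mu$. Write it as $\phi_p\mu$, as in (F2).

The systems $(f^p,f^i_*m_p)$ are factors of one another, so they have the same entropy. It follows that $\int\phi_p\eta\,d\mu=\frac1ph_{f^p}(m_p)$. Since $\chi$ is invariant, we also have $\int\phi_p\chi\,d\mu=\int\chi\,dm_p$.

The invariant functions with values in $[0,1]$ form a weakly compact subset of $L^2(\mu)$. Let $\phi$ be a weak limit point of $(\phi_p)$. As $\chi$ and $\eta$ are bounded, (11) and (12) give
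$$
\int\phi\chi\,d\mu=\lambda-U,\qquad h\le\int\phi\eta\,d\mu+U .
$$
The first identity and the definition of $U$ give $\int(1-\phi)\chi\,d\mu=rU$. Since $\chi\le R(f)\le r\alpha$, we get $U\le\alpha\int(1-\phi)\,d\mu$. Consequently
$$
\int\phi\,(\chi-\eta)\,d\mu\le\lambda-h,\qquad
\int\phi\,(\chi-\alpha)\,d\mu\ge\lambda-\alpha.\tag{13}
$$

**Step 5: normalization.** By Ruelle's inequality $\chi-\eta\ge0$, so the first inequality in (13) survives any decrease of $\phi$. The second survives if we set $\phi=0$ on $\{\lambda_f\le\alpha\}$, and we do so. Since $\lambda-\alpha>0$, we can then multiply $\phi$ by a constant in $(0,1]$ to make the second inequality an equality.

Put $\beta=\int\phi\,d\mu>0$ and $\mu_1=\phi\mu/\beta$. Put $\mu_0=(1-\phi)\mu/(1-\beta)$ if $\beta<1$, and $\mu_0=\mu$ otherwise. Then $\lambda_f>\alpha$ $\mu_1$-almost everywhere, and (13) becomes
$$
\beta\big(\lambda_f(\mu_1)-h_f(\mu_1)\big)\le\lambda-h,\qquad
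\beta\big(\lambda_f(\mu_1)-\alpha\big)=\lambda-\alpha .
$$
The equality is the required formula for $\lambda$. Subtracting it from the inequality gives the required bound for $h$. This proves Theorem B for finite $r$.

**The case $r=\infty$.** For each large finite $r'$, Steps 1–4 give an invariant function with values in $[0,1]$ that satisfies (13) with $\alpha+R(f)/r'$ in place of $\alpha$. A weak limit point as $r'\to\infty$ satisfies (13) itself, and Step 5 applies. ∎

## 5. Entropic continuity and uniform integrability

For completeness we deduce the two main applications in [DL1], in sequential form.

**Corollary.** *Suppose $h_{f_k}(\nu_k)\to h_{\rm top}(f)>R(f)/r$. Then $\mu$ is a measure of maximal entropy, $\lambda_{f_k}(\nu_k)\to\lambda_f(\mu)$, and*
$$
\lim_{t\to0}\ \limsup_k\int_{\{|f_k'|<t\}}-\log|f_k'|\,d\nu_k=0 .
$$

*Proof.* By Ruelle's inequality, every limit point $\lambda$ of the exponents exceeds $\alpha=R(f)/r$. Apply Theorem B along a subsequence converging to $\lambda$. The bound $h_{\rm top}(f)\le\beta h_f(\mu_1)+(1-\beta)\alpha$ forces $\beta=1$ and $h_f(\mu)=h_{\rm top}(f)$. Hence $\lambda=\lambda_f(\mu)$.

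It follows that, for each $M>0$,
$$
\int(-M-\log|f_k'|)^+d\nu_k=\int\max(\log|f_k'|,-M)\,d\nu_k-\lambda_{f_k}(\nu_k)\ \longrightarrow\ \int(-M-\log|f'|)^+d\mu .
$$
The limit tends to $0$ as $M\to\infty$, because $\log|f'|\in L^1(\mu)$. On $\{|f_k'|<2^{-2M}\}$ we have $-\log|f_k'|\le2(-M-\log|f_k'|)^+$, which gives the last claim. ∎
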